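# A Short Proof of the Characterization of Permutation-Invariant Communication Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath and Sudan defined a combinatorial measure $m(f)$ for permutation-invariant partial functions and proved that $m(f)\le \mathrm{IC}(f)\le \mathrm R(f)\le \mathrm{poly}(m(f))+O(\log n)$. We give a short, self-contained proof of this theorem. One embedding of Unique-Disjointness replaces their three reductions. One parity test, whose bias has a closed form, replaces their two protocols and the case analysis that chooses between them. The proof lowers the exponent of $m(f)$ from 4 to 3, and shows that communication is at most nearly quadratic in information, up to an additive $O(\log n)$. We also give a short proof of their theorem on imperfectly shared randomness, treating one-way and two-way protocols together.

## 1 Introduction

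In Yao's model of communication [Yao79], Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and they want to evaluate $f(x,y)$ while exchanging few bits. A partial function $f$ is *permutation-invariant* if its value is unchanged when the same permutation is applied to the coordinates of $x$ and of $y$. Equality, Disjointness and Gap-Hamming-Distance are examples.

Ghazi, Kamath and Sudan [GKS16] introduced this class and determined the complexity of all its members, up to a polynomial and an additive logarithm. Their argument treats several ranges of parameters by different methods. We show that these ranges need not be separated.

### 1.1 Coarse characterization of communication complexity

Let $\mathrm R(f)$ be the public-coin communication complexity of $f$ and $\mathrm{IC}(f)$ its information complexity. Let $m(f)$ be the measure of [GKS16], recalled in Definition 3.1. We write $\widetilde O(u)$ for $O(u\log^2(u+2))$.

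**Theorem 1.1.** *Every permutation-invariant $f:\{0,1\}^n\times\{0,1\}^n\to\{0,1,?\}$ satisfies*
$$m(f)\le \mathrm{IC}(f)\le \mathrm R(f)\le \widetilde O(m(f)^3)+O(\log n).$$
*Moreover, $\mathrm R(f)\le \widetilde O(\mathrm{IC}(f)^2)+O(\log n)$.*

This contains the main theorem of [GKS16, Theorem 1.1], whose proof gives the exponent 4 in both upper bounds.

Two later papers study the same class. Guan, Huang, Yao and Ye [GHYY24] relate randomized and quantum communication using a different measure. Huang and Ye [HY26] sharpen that relation and extend it to all fixed alphabets. In both papers the classical upper bound is *multiplied* by a logarithmic or polylogarithmic factor in $n$, so neither gives the additive form of Theorem 1.1.

### 1.2 Communication with imperfectly shared randomness

Suppose that the players have $\rho$-correlated random bits in place of identical ones [BGI14, CGMS15], and let $\mathrm{ISR}_\rho(f)$ be the resulting complexity. The lower bound in Theorem 1.1 leads quickly to the second theorem of [GKS16], their Theorem 1.3.

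**Theorem 1.2.** *Fix $\rho\in(0,1]$. Every total permutation-invariant $f$ satisfies*
$$\mathrm{ISR}_\rho(f)\le \widetilde O(\mathrm R(f)^2)+O(\log\log n),\qquad \mathrm{ISR}^{\text{1-way}}_\rho(f)\le \widetilde O(\mathrm R^{\text{1-way}}(f)^2)+O(\log\log n).$$

### 1.3 Overview of proofs

We keep the outline of [GKS16]. Once the weights $|x|$ and $|y|$ are exchanged, $f$ depends only on the Hamming distance. Each change in its value is a Gap-Hamming-Distance problem, and binary search over these problems computes $f$. Nearly all the work lies in the bounds for a single such problem, and this is the part we replace.

For the upper bound, the players compare parities of $x$ and $y$ on sparse random sets, as in Kushilevitz, Ostrovsky and Rabani [KOR00]. The change is that *Alice uses only sets on which her own parity is odd*. When her input is very sparse, this discards the sets that miss it. When it is not, the restriction costs only a constant factor. One formula gives the bias in both situations. Letting the sender choose among public samples is an idea found in [HW07] and in the sparse inner product protocol of [CGMS15].

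For the lower bound, we cut a Unique-Disjointness instance into $r$ blocks of length $\ell$. Alice encodes each block by an indicator vector and Bob by a Hadamard codeword. The encoding of a single block, and the use of repetition and padding, come from [GKS16]. Instances with one of Alice's elements per block are familiar from lopsided disjointness [Păt11]. Choosing $r$ and $\ell$ together gives a product bound that dominates both terms of $m(f)$. As in [GHYY24], we describe inputs by their $2\times2$ table of counts. Padding then becomes an entrywise inequality between two tables.

For Theorem 1.2, [GKS16] divide the pairs of weights into four regions and apply Newman's theorem in one of them. We observe that Newman's theorem handles every input except those at distance close to $0$ or $n$. This removes the need for a set-intersection protocol and for separate one-way lower bounds.

### 1.4 Roadmap

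Section 2 fixes notation. Section 3 proves Theorem 1.1, Section 4 proves Theorem 1.2, and Section 5 lists some questions. Like [GKS16], we use the information lower bound for Unique-Disjointness. Its standard proof is included in Appendix A.

## 2 Preliminaries

### 2.1 Notation and definitions

Logarithms are to base 2, and $n\ge4$. We write $|x|$ for Hamming weight and $\Delta=\Delta(x,y)$ for Hamming distance. For $0\le z\le n$, let
$$\|z\|=\min\{z,n-z\}.$$

The *type* of $(x,y)$ is the $2\times2$ table whose entry $(u,v)$, for $u,v\in\{0,1\}$, counts the coordinates with $x_i=u$ and $y_i=v$. It is determined by $a=|x|$, $b=|y|$ and $\Delta$. A permutation-invariant function depends only on the type, so we may write $f(x,y)=h_{a,b}(\Delta)$.

For given $a$ and $b$, the *achievable* distances run from $|a-b|$ to $\min\{a+b,2n-a-b\}$ in steps of 2. They span an interval of length $2\min\{\|a\|,\|b\|\}$. We set $h_{a,b}(d)={?}$ for all other $d$.

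### 2.2 Communication and information complexity

A protocol computes $f$ if it errs with probability at most $1/3$ on each input where $f\ne{?}$. The transcript $\Pi$ includes the public coins and determines the output. In the one-way model only Alice speaks, and Bob gives the output. Thus $\mathrm R(f)\le\mathrm R^{\text{1-way}}(f)+1$.

Following [Bra12], define
$$\mathrm{IC}(f)=\inf_\Pi\ \sup_\mu\ \big[I(X;\Pi\mid Y)+I(Y;\Pi\mid X)\big],$$
where $\Pi$ ranges over protocols computing $f$ and $\mu$ over distributions of $(X,Y)$. We use two standard facts. First, $\mathrm{IC}(f)\le\mathrm R(f)$. Second, $\mathrm{IC}$ cannot increase when we restrict the inputs or shrink the promise.

In the model defining $\mathrm{ISR}_\rho$, the players receive the two halves of independent pairs of uniform bits. Each pair agrees with probability $(1+\rho)/2$.

### 2.3 Two useful communication problems

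Let $g\ge1$, and suppose that $c-g$ and $c+g$ are achievable for the weights $a,b$. In $\mathrm{GHD}_{a,b,c,g}$, the inputs have $|x|=a$ and $|y|=b$, and the players must distinguish $\Delta\le c-g$ from $\Delta\ge c+g$. The problem $\overline{\mathrm{GHD}}_{a,b,c,g}$ has the stronger promise $\Delta=c\pm g$.

In $\mathrm{UDISJ}_t$, the players hold $X,Y\subseteq[t]$ with $|X\cap Y|\le1$, and must compute $|X\cap Y|$.

**Fact 2.1** ([BJKS04]; see Appendix A). *$\mathrm{IC}(\mathrm{UDISJ}_t)\ge t/72$ for all $t\ge1$.*

## 3 Coarse Characterization of Information Complexity

We first deduce Theorem 1.1 from two bounds on Gap-Hamming-Distance, and then prove those bounds.

### 3.1 Proof of Theorem 1.1

**Definition 3.1** ([GKS16]). A pair $(c,g)$ is a *jump* of $h_{a,b}$ if $h_{a,b}(c-g)$ and $h_{a,b}(c+g)$ are defined and different, and $h_{a,b}$ is undefined strictly between these points. Set
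$$m(f)=\frac1C\ \max_{a,b}\ \max_{\text{jumps }(c,g)\text{ of }h_{a,b}}\ \max\left\{\frac{\min\{\|a\|,\|b\|,\|c\|\}}{g},\ \log\frac{\|c\|}{g}\right\},$$
with $m(f)=0$ if there are no jumps. Here $C$ is a large constant. Any fixed $C\ge2304$ will do.

To each problem $\mathrm{GHD}_{a,b,c,g}$ we attach the parameters
$$s=\min\{\|a\|,\|b\|,\|c\|\},\qquad K=\frac sg,\qquad L=1+\log\frac{\|c\|}{s}.$$
Since $c\pm g$ are achievable, $g\le s$. Hence $K,L\ge1$.

**Lemma 3.2.** $\mathrm{IC}(\overline{\mathrm{GHD}}_{a,b,c,g})\ge KL/2304$.

**Lemma 3.3.** $\mathrm R(\mathrm{GHD}_{a,b,c,g})=O(K^2L)$.

*Proof of Theorem 1.1.* If there are no jumps, then $m(f)=0$ and the weights determine $f$, so the theorem holds. Assume there is a jump.

*Lower bound.* For any jump, a protocol for $f$ solves $\overline{\mathrm{GHD}}_{a,b,c,g}$, so $KL\le C\cdot\mathrm{IC}(f)$ by Lemma 3.2. The two terms in Definition 3.1 are $K$ and $\log K+L-1$. Both are at most $KL$, so $m(f)\le\mathrm{IC}(f)$.

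*Upper bound.* Let $U$ be the maximum of $K^2L$ over all weights and jumps. Every jump has $K\le Cm(f)$ and $L\le 1+Cm(f)\le2Cm(f)$. Therefore
$$U=O(m(f)^3)\qquad\text{and}\qquad U=O(\mathrm{IC}(f)^2).$$
It suffices to compute $f$ with $\widetilde O(U)+O(\log n)$ bits.

The players exchange $a$ and $b$. Let $(c_1,g_1),\dots,(c_N,g_N)$ be the jumps of $h_{a,b}$, and put $\alpha=\min\{\|a\|,\|b\|\}$. The intervals $(c_i-g_i,c_i+g_i)$ are disjoint and lie in an interval of length $2\alpha$. Also $g_i/c_i\le\sum_{c_i-g_i<j\le c_i}1/j$, and symmetrically for $g_i/(n-c_i)$. Since each jump has $1/U\le1/K=g/s$, we get
$$\frac NU\ \le\ \sum_{i=1}^N\left(\frac{g_i}{\alpha}+\frac{g_i}{c_i}+\frac{g_i}{n-c_i}\right)\ \le\ 1+2\sum_{j=1}^n\frac1j\ =\ O(\log n).$$

The jumps cut the distances where $h_{a,b}$ is defined into $N+1$ runs, and $h_{a,b}$ is constant on each run. If $f(x,y)$ is defined, Lemma 3.3 tells the players on which side of any given jump $\Delta$ lies. Binary search finds the run containing $\Delta$ with
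$$q=\lceil\log(N+1)\rceil=O(\log U+\log\log n)$$
such questions. Reducing the error of each to $1/(3q)$ by repetition, the search costs $O(Uq^2)$ bits. This is $O(\log n)$ if $U\le\sqrt{\log n}$, and $\widetilde O(U)$ otherwise. ∎

### 3.2 Lower and upper bounds on Gap-Hamming-Distance

We may exchange the roles of the players. We may also complement one player's input, which replaces $\Delta$ by $n-\Delta$. Neither operation changes $g$, $K$, $L$ or the complexities. First make Alice's weight the least of $a,n-a,b,n-b$, and then complement Bob's input if $c>n/2$. In both proofs we may therefore assume
$$a\le b,\qquad a\le n-b,\qquad c\le n/2,\qquad\text{so that}\quad s=\min\{a,c\},\quad L=\log(2c/s).\tag{1}$$

#### Lower bound

*Proof of Lemma 3.2.* Suppose first that $c<4g$, so that $KL<4\cdot 3$. Fix Bob's input, and give Alice a uniformly random one of two inputs at distances $c-g$ and $c+g$ from it. By Fano's inequality, Bob learns at least $1-H(1/3)>1/13$ bits, which is enough. From now on, $c\ge4g$.

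*The target.* Let $E=\begin{pmatrix}1&0\\0&1\end{pmatrix}$ and $F=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The types at distances $c-g$ and $c+g$ are $P+gE$ and $P+gF$, for a table $P=(p_{uv})$ of nonnegative integers with
$$p_{10}+p_{11}=a-g,\qquad p_{01}+p_{10}=c-g,\qquad p_{00}+p_{11}=n-c-g.$$
By (1), $p_{10}\le p_{01}$, $p_{11}\le p_{00}$ and $c\le n-c$. Hence
$$\min\{p_{00},p_{01}\}\ge\frac{c-g}2,\qquad \max\{p_{10},p_{11}\}\ge\frac{a-g}2.\tag{2}$$

*The embedding.* Let $X,Y\subseteq[r\ell]$ with $\sigma=|X\cap Y|\le1$. Split $[r\ell]$ into blocks $B_1,\dots,B_r$ of size $\ell$, and put $D=r2^\ell$. Take $2D$ coordinates $(j,S,e)$, where $j\in[r]$, $S\subseteq B_j$ and $e\in\{0,1\}$. Define
$$x_{j,S,e}=1\iff S=X\cap B_j\text{ and }e=0,\qquad\qquad y_{j,S,e}=(|S\cap Y|+e)\bmod2.$$
Both encodings are injective, and $|x|=r$, $|y|=D$, $|x\wedge y|=\sigma$. So $(x,y)$ has type $Q+E$ if $\sigma=1$ and type $Q+F$ if $\sigma=0$, where
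$$Q=\begin{pmatrix}D-r&D-1\\r-1&0\end{pmatrix}.$$
If $p_{11}>p_{10}$, Bob complements $y$. This exchanges the columns of $Q$, and exchanges $E$ with $F$. In either case, (2) shows that $gQ\le P$ entrywise, provided that
$$(2r-1)g\le a\qquad\text{and}\qquad 2Dg\le c.\tag{3}$$
The players now repeat every coordinate $g$ times and append a fixed pair of strings of type $P-gQ$. The result has type $P+gE$ or $P+gF$, according to $\sigma$. Thus $\mathrm{UDISJ}_{r\ell}$, or its negation, is a restriction of $\overline{\mathrm{GHD}}_{a,b,c,g}$.

*The parameters.* Take $r=\lceil K/8\rceil$ and $\ell=\lfloor\log(c/(2gr))\rfloor$. Either $r=1$ or $r\le K/4$. In both cases $2r-1\le K\le a/g$ and $r\le c/(4g)$. So (3) holds and $\ell\ge1$. Since $gr\le s$, we also have $\ell>L-3$, and hence $L\le4\ell$. Therefore $r\ell\ge KL/32$, and Fact 2.1 finishes the proof. ∎

#### Upper bound

*Proof of Lemma 3.3.* Put $\theta=e^{-1/c}$. Let $Z\subseteq[n]$ contain each coordinate independently with probability $(1-\theta)/2$, and let $\chi(v)=(-1)^{\sum_{i\in Z}v_i}$. Then $\mathbb E\,\chi(v)=\theta^{|v|}$ and $\chi(x)\chi(y)=\chi(x\oplus y)$.

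Call $Z$ *odd* if $\chi(x)=-1$. This has probability $p=(1-\theta^a)/2$, and
$$\mathbb E[\chi(y)\mid Z\text{ odd}]\ =\ \frac{\mathbb E[(1-\chi(x))\chi(y)]}{2p}\ =\ \frac{\theta^b-\theta^\Delta}{1-\theta^a}\ =:\ \beta(\Delta).$$
The function $\beta$ is increasing. As $s/c=\min\{1,a/c\}$, we have $s/(2c)\le1-\theta^a\le s/c$. Consequently $p\ge2^{-L-1}$, and
$$\beta(c+g)-\beta(c-g)=\frac{e^{g/c}-e^{-g/c}}{e\,(1-\theta^a)}\ \ge\ \frac{2g/c}{e\,s/c}=\frac2{eK}.$$

Let $T=\lceil50K^2\rceil$ and $M=\lceil6T/p\rceil$. The public coins give independent copies $Z_1,Z_2,\dots$ of $Z$.

1. Alice sends the positions of the first $T$ odd sets. If they do not all lie among the first $M$ sets, she aborts.
2. Bob averages $\chi(y)$ over these $T$ sets. He announces whether the average exceeds $\frac12\big(\beta(c-g)+\beta(c+g)\big)$.

The $T$-th odd set has expected position $T/p$, so by Markov's inequality Alice aborts with probability at most $1/6$. The first $T$ odd sets of the infinite sequence are independent samples of $Z$ conditioned on being odd. By Chebyshev's inequality, their average misses $\beta(\Delta)$ by $1/(eK)$ or more with probability at most $e^2K^2/T<1/6$. So the error is at most $1/3$. The cost is
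$$\log\binom MT+O(1)\le T\log\frac{eM}{T}+O(1)=O(K^2L).\qquad ∎$$

## 4 Communication with Imperfectly Shared Randomness

We use Newman's theorem in the following form. It follows by sampling the list at random and applying Hoeffding's inequality with a union bound.

**Fact 4.1** ([New91]). *Suppose that $N\ge4$ events are determined by a random string, and that each has probability at least $0.99$. Then there is a list of $O(\log N)$ strings such that each event holds for at least a $0.98$ fraction of the list.*

Alice can choose an entry of the list privately and name it with $O(\log\log N)$ bits.

### 4.1 A protocol for small Hamming distance

The next lemma combines hashing into buckets [Yao03, HSZZ06] with equality testing from correlated bits [BGI14, GKS16].

**Lemma 4.2.** *For $k\ge2$, there is a one-way protocol using $\rho$-correlated bits, of cost $O(\rho^{-2}k^2\log k+\log\log n)$, in which Bob learns $\min\{\Delta,k+1\}$ and $\min\{n-\Delta,k+1\}$ with probability at least $0.9$.*

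*Proof.* Let $B=100(k+1)^2$. A random map from $[n]$ to $B$ buckets is injective on a given set of at most $k+1$ coordinates with probability at least $0.99$. There are at most $(n+1)^{k+1}$ such sets. By Fact 4.1, Alice can announce a map with $O(\log k+\log\log n)$ bits so that each set is mapped injectively with probability at least $0.98$.

For each bucket and each possible substring on that bucket, reserve a fresh block of $\lambda=O(\rho^{-2}\log k)$ correlated bits. For every bucket, Alice sends her copy of the block named by her substring. Bob compares it with his copy of the block named by his substring. The expected fraction of agreements is $(1+\rho)/2$ if the substrings are equal, and $1/2$ otherwise. Thresholding at $1/2+\rho/4$ decides equality with error at most $e^{-\lambda\rho^2/8}\le1/(100B)$.

The number of unequal buckets is at most $\Delta$. It is at least $\min\{\Delta,k+1\}$ whenever the map is injective on a fixed set of that many differing coordinates. This gives Bob the first quantity. He gets the second from the same message by complementing $y$. The total error is at most $0.06$. ∎

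### 4.2 Proof of Theorem 1.2

Let $f$ be total, and put $k=\max\{2,\lceil Cm(f)\rceil\}$. By Theorem 1.1, $k=O(\mathrm R(f)+1)=O(\mathrm R^{\text{1-way}}(f)+1)$. Call a weight $a$ *extreme* if $\|a\|\le2^{k+1}$.

Define canonical inputs of weights $a$ and $b$ by
$$x^{(a)}=1^a0^{n-a},\qquad y^{(b)}_i=\lfloor ib/n\rfloor-\lfloor(i-1)b/n\rfloor.$$

**Lemma 4.3.** *Let $|x|=a$ and $|y|=b$. If $\|\Delta\|>k$ and $a,b$ are not both extreme, then $f(x,y)=f(x^{(a)},y^{(b)})$.*

*Proof.* The canonical pair has distance $\Delta^*=a+b-2\lfloor ab/n\rfloor$, which is within 2 of $a+b-2ab/n$. The latter is a convex combination of $a$ and $n-a$, and also of $b$ and $n-b$. So $\|\Delta^*\|\ge\max\{\|a\|,\|b\|\}-2>k$.

Suppose the two values of $f$ differ. Since $f$ is total, there is a jump $(c,1)$ between $\Delta$ and $\Delta^*$, and $\|c\|>k$. Definition 3.1 now gives $\|c\|\le2^k$ and, say, $\|a\|\le k$.

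The distance from a string of weight $z$ to $\{0^n,1^n\}$ is $\|z\|$, and this distance is subadditive under $\oplus$. Applying this to a pair at distance $c+1$ gives
$$\|b\|\le\|a\|+\|c+1\|\le k+2^k+1\le2^{k+1}.$$
Both weights are then extreme, a contradiction. ∎

*Proof of Theorem 1.2.* Let $\mathcal F$ consist of all canonical pairs, together with all pairs $(x,y)$ whose weights are both extreme. Then $|\mathcal F|\le n^{O(2^k)}$.

Take an optimal public-coin protocol for $f$, one-way or two-way as required, and reduce its error to $0.01$. Fact 4.1 turns it into a private-coin protocol $\Pi'$ with error at most $0.02$ on each pair in $\mathcal F$. This adds $O(k+\log\log n)$ bits, all sent by Alice.

The players run the protocol of Lemma 4.2. Alice also sends $a\bmod(2k+1)$ and says whether $a$ is extreme. They then run $\Pi'$ on $(x,y)$ and on $(x^{(a)},y^{(b)})$. Bob answers as follows.

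1. If $\|\Delta\|\le k$, he knows $\Delta$. Since $|a-b|\le\Delta$ and $|a-(n-b)|\le n-\Delta$, he knows $a$ to within $\pm k$, and so exactly. He outputs $h_{a,b}(\Delta)$.
2. Otherwise, if both weights are extreme, he outputs the result of the first run.
3. Otherwise he outputs the result of the second run, which is justified by Lemma 4.3.

The error is at most $0.14$. The cost is $O(\rho^{-2}k^2\log k+\log\log n)$ plus a constant multiple of the cost of the optimal protocol. If that protocol is one-way, so is this one. ∎

## 5 Conclusion

The characterization of [GKS16] follows from the bounds $\Omega(KL)$ and $O(K^2L)$ for Gap-Hamming-Distance, each proved by one construction for all parameters. We close with two questions.

- **[Exact complexity]** The two bounds differ by a factor of $K$. What are the information and communication complexities of $\mathrm{GHD}_{a,b,c,g}$, up to constant factors, for all parameters?
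- **[Larger alphabets]** Over a fixed larger alphabet, types with given margins have several degrees of freedom [HY26]. Does $\mathrm R(f)\le\mathrm{poly}(\mathrm{IC}(f))+O(\log n)$ still hold?

## Appendix A: Proof of Fact 2.1

This is the argument of [BJKS04]. The Hellinger distance $\delta$ is the metric given by $\delta(P,Q)^2=1-\sum_\tau\sqrt{P(\tau)Q(\tau)}$. We use two standard inequalities:

- The total variation distance between $P$ and $Q$ is at most $\sqrt2\,\delta(P,Q)$.
- A sample from $P_V$ carries at least $\delta(P_0,P_1)^2$ bits of information about a uniform bit $V$ [Lin91, BJKS04].

Fix a protocol for $\mathrm{UDISJ}_t$. Choose $W\subseteq[t]$ uniformly, and then choose $X\subseteq W$ and $Y\subseteq[t]\setminus W$ uniformly and independently. Given $W$, all the bits $X_i,Y_i$ are independent. Hence
$$I(X;\Pi\mid Y,W)+I(Y;\Pi\mid X,W)\ \ge\ I(X,Y;\Pi\mid W)\ \ge\ \sum_{i=1}^t I(X_i,Y_i;\Pi\mid W).$$
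The left side is an average of information costs, one for each value of $W$. So it suffices to show that each summand is at least $1/72$.

Fix $i$ and the set $W\setminus\{i\}$. Let $P_{uv}$ be the distribution of the transcript when $(X_i,Y_i)=(u,v)$ and the other coordinates are drawn as above. Those coordinates never intersect, so the correct output is $uv$. Thus $P_{00}$ and $P_{11}$ have total variation distance at least $1/3$, and $\delta(P_{00},P_{11})^2\ge1/18$.

The players can sample the other coordinates privately, so $P_{uv}(\tau)$ factors as $A_u(\tau)B_v(\tau)$. It follows that $\delta(P_{10},P_{01})=\delta(P_{00},P_{11})$. Averaging over whether $i\in W$, the information about $(X_i,Y_i)$ is at least
$$\tfrac12\big(\delta(P_{00},P_{10})^2+\delta(P_{00},P_{01})^2\big)\ \ge\ \tfrac14\,\delta(P_{10},P_{01})^2\ \ge\ \tfrac1{72}.\qquad ∎$$
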